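\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{On the typical length of finite Pierce and Engel expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Pierce and Engel expansions of a fraction $a/b$ are produced by iterating $m\mapsto b\bmod m$ and $m\mapsto(-b)\bmod m$ from $m=a$. We find the limit law of their lengths for a given large numerator and a random denominator: it is normal, with centering $\log a$ and scaling $\sqrt{\log a}$. It suffices that $b$ be drawn from an interval of $\exp\{(\frac12+\varepsilon)\log^2a\}$ integers. The same law holds for almost every individual $b$ when the numerator runs up to $\exp\{(1-\varepsilon)\sqrt{\log b}\}$. The proof couples the remainders with uniform stick-breaking. For unrestricted numerators we show that the longest expansion with denominator $b$ has $O(X^{1/6}\log X)$ terms on average over $b\le X$.
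\end{abstract}

\section{Introduction}

A fraction $a/b\in(0,1]$ has a finite Pierce expansion \cite{Pierce}
\[
\frac ab=\frac1{q_0}-\frac1{q_0q_1}+\frac1{q_0q_1q_2}-\cdots,
\]
where $q_k=\lfloor b/a_k\rfloor$ and
\begin{equation}\label{rec}
a_0=a,\qquad a_{k+1}=b\bmod a_k\in\{0,\ldots,a_k-1\}.
\end{equation}
Its \emph{length} $P(a,b)$ is the least $k$ with $a_k=0$. Thus (\ref{rec}) is a version of Euclid's algorithm in which the dividend never changes. The Engel expansion has all signs positive, digits $q_k=\lceil b/a_k\rceil$ and remainders $a_{k+1}=(-b)\bmod a_k$. Since (\ref{rec}) makes sense for every integer $b$, the length of the Engel expansion is $E(a,b)=P(a,-b)$.

We are interested in the typical size of these lengths. The principal result (Theorem \ref{clt}) determines their limit law when the numerator is given and the denominator is random, and also when the denominator is a typical fixed integer and the numerator ranges over an initial segment. A second result (Theorem \ref{longest}) bounds the longest expansion for almost all denominators, with no restriction on the numerator.

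If the ratios $a_{k+1}/a_k$ behaved like independent uniform variables, the length would be close to a Poisson variable with mean $\log a$. For Lebesgue-random real numbers the corresponding picture is classical: central limit theorems for the logarithms of the digits are given in \cite{ERS} for Engel series and in \cite{Shallit} for Pierce series. For rational numbers the known upper bounds are far from this prediction. Shallit \cite{Shallit} proved $P(a,b)=O(b^{1/2})$. Erd\H{o}s and Shallit \cite{ES} obtained $O(b^{1/3+\varepsilon})$ for both expansions, and Chase and Pandey \cite{CP} lowered the Pierce exponent to $\frac13-\frac2{177}$. It is also shown in \cite{CP} that $\max_aP(a,b)\gg\log b/\log\log b$ for all large $b$. We know of no earlier limit law for the length, even for a fixed numerator and the denominator taken in natural density.

The obstacle is that the steps are not independent, even for a perfectly random $b$. Each step reveals $b$ modulo the current remainder, and a later remainder composed of primes already seen has a predetermined successor. After about $\log a$ steps one must expect the residues modulo most primes below $\log a$ to be known, so the end of the run need not contain any new randomness. We therefore use two arguments. While the remainders are large, we couple them with a multiplicative renewal process, a technique applied to coalescents in \cite{GIM}. For the end of the run we prove a bound that holds for all starting points at once. The reduction of an arithmetic iteration to residue classes is in the spirit of \cite{Terras,LS}. The separation of large and small decrements comes from \cite{ES}, and consecutive small decrements are exploited in \cite{CP}.

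Theorem \ref{clt} requires $b$ to be much larger than $a$. We do not obtain the typical length when $a$ and $b$ are comparable. In that range we prove only Theorem \ref{longest}.

Unless an interval is specified, $b$ is a Haar-distributed profinite integer, that is, $b$ is uniform modulo every positive integer. As $P(a,b)$ is periodic in $b$, probabilities are then natural densities. Logarithms are natural, $p$ denotes a prime and $v_p$ the $p$-adic valuation. We use the estimates $\pi(z)\gg z/\log z$, $\sum_{p\le z}1/p=\log\log z+O(1)$ and $\sum_{p\le z}(\log p)/p=\log z+O(1)$; see \cite{Ten}.

\section{Stick-breaking and a coupling}\label{sec2}

It is useful to allow some initial information on $b$. Suppose that $b$ is conditioned to lie in a given residue class modulo $L_0$, the case $L_0=1$ being that of no conditioning. For $a_k\ge1$ put
\[
L_{k+1}=\lcm(L_k,a_k),\qquad d_k=\gcd(a_k,L_k),\qquad f_k=a_k/d_k=L_{k+1}/L_k .
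\]
For $a_k=0$ put $a_{k+1}=0$ and $L_{k+1}=L_k$. Let $V_0,V_1,\ldots$ be iid uniform on $[0,1]$ and independent of $b$, and let $\F_k$ be generated by $a_0,\ldots,a_k$ and $V_0,\ldots,V_{k-1}$.

Prescribing $a_0,\ldots,a_k$ amounts to a system of congruences for $b$. Hence, given $\F_k$, the variable $b$ is uniform on one residue class modulo $L_k$. If $a_k\ge1$, then $r_k=b\bmod d_k$ is known, and
\begin{equation}\label{step}
a_{k+1}=r_k+d_kj_k,\qquad j_k\ \text{conditionally uniform on }\{0,\ldots,f_k-1\}.
\end{equation}
So $f_k$ is the number of possible successors of $a_k$.

To couple the remainders with stick-breaking, set $U_k=(j_k+V_k)/f_k$ if $a_k\ge1$, and $U_k=V_k$ otherwise. The variable $U_k$ is $\F_{k+1}$-measurable and is uniform given $\F_k$. Therefore the $U_k$ are iid uniform on $[0,1]$, and by (\ref{step})
\begin{equation}\label{close}
|a_{k+1}/a_k-U_k|\le1/f_k\qquad\text{if }a_k\ge1 .
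\end{equation}
Put $x_k=aU_0\cdots U_{k-1}$. The points $\log x_1>\log x_2>\cdots$ form a unit Poisson process on $(-\infty,\log a)$.

We begin with the bound that will control the end of the run. Here $L_0=1$.

\begin{lemma}\label{uniform}
Let $k\ge1$ be an integer and $A\ge2$. Let $b$ be Haar-distributed, or uniform on an interval of at least $A^k$ consecutive integers. Then, with an absolute constant,
\[
\Ex\max_{a\le A}P(a,b)\ll k2^k(1+\log A)^{2^k}A^{1/(k+1)} .
\]
In particular, for Haar-distributed $b$ and $A\to\infty$,
\begin{equation}\label{subpoly}
\Ex\max_{a\le A}P(a,b)\le\exp\Big\{(1+o(1))\frac{\log A}{\log\log A}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Cover $[1,A]$ by $O(\log A)$ blocks $(M/2,M]$ with $1\le M\le A$. Fix one block and let $T=M^{1/(k+1)}$. Call $a$ \emph{slow} if $a_0,\ldots,a_k$ all lie in the block and $a_i-a_{i+1}\le M/(2T)$ for all $i<k$. Any sequence of remainders has fewer than $T$ larger decrements inside the block. So at most $k(T+1)$ of its terms in the block are not slow, and it remains to estimate the expected number of slow integers.

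Let $b$ be Haar-distributed. On the event $\{a_i>M/2,\ f_i\ge T\}$, formula (\ref{step}) gives
\[
\Prob\{a_i-a_{i+1}\le M/(2T)\mid\F_i\}\le\frac1{f_i}\Big(\frac{M}{2Td_i}+1\Big)\le\frac2T .
\]
The expected number of slow $a$ with $f_0,\ldots,f_{k-1}\ge T$ is therefore at most $M(2/T)^k=2^kT$.

Now fix $i<k$. A possible sequence $a_0,\ldots,a_i$ of positive remainders has probability $1/L_i$, and $L_if_i=\lcm(a_0,\ldots,a_i)$. Hence
\[
\sum_{a\le M}\Prob\{a_i\ge1,\ f_i<T\}\le T\sum_{a\le M}\Ex\frac{1_{\{a_i\ge1\}}}{f_i}
\le T\sum_{1\le m_0,\ldots,m_i\le M}\frac1{\lcm(m_0,\ldots,m_i)} .
\]
The last sum is estimated by a standard factorization. Define integers $e_S$, indexed by the non-empty $S\subset\{0,\ldots,i\}$, by placing a factor $p$ in $e_S$ for each prime power $p^v$, $v\ge1$, with $\{j:p^v\mid m_j\}=S$. Then
\[
m_j=\prod_{S\ni j}e_S,\qquad \lcm(m_0,\ldots,m_i)=\prod_Se_S,\qquad e_S\le M .
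\]
So the sum is at most $(1+\log M)^{2^{i+1}-1}$, and the expected number of slow integers is at most
\[
2^kT+kT(1+\log A)^{2^k-1}.
\]

For a given $a$, being slow is a disjoint union of congruence conditions on $b$ with moduli at most $A^k$. Passing to an interval of at least $A^k$ integers at most doubles the probability of each of them. Summation over the blocks proves the first assertion. For (\ref{subpoly}) take $k=\lfloor\log\log A\rfloor$ and use $2^k\le(\log A)^{\log2}$.
\end{proof}

For the rest of this section and in the next one, $A\to\infty$ and
\begin{gather*}
\ell=\log A,\qquad\lambda=\log\ell,\qquad z=\ell^3,\qquad K=\lfloor2\ell\rfloor,\\
\sigma=\frac{\log\log\lambda}{6\lambda},\qquad Y=\lambda^{20/\sigma}.
\end{gather*}
Thus $z^\sigma=\sqrt{\log\lambda}$ and $\log Y=120\lambda\log\lambda/\log\log\lambda$, so that
\begin{equation}\label{Y}
\frac{\log Y}{\lambda}\to\infty,\qquad\frac{\log Y}{\log\log Y}=o(\lambda).
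\end{equation}
The first relation makes $Y$ high enough for the coupling to work above it. The second makes $Y$ low enough for (\ref{subpoly}) to be effective below it.

For large $A$, an integer $L\le\exp(4\ell^2)$ has at most $\pi(z)$ distinct prime factors. Consequently,
\begin{equation}\label{primes}
\sum_{p\mid L}h(p)\le\sum_{p\le z}h(p)
\end{equation}
for every non-negative decreasing function $h$.

\begin{lemma}\label{gcdtail}
Let $L\le\exp(4\ell^2)$, $D\ge z^2$ and $f\ge D^2$. Let $n=r+dj$, where $\gcd(r,d)=1$ and $j$ is uniform on $\{0,\ldots,f-1\}$. Then, for large $A$,
\[
\Prob\{\gcd(n,L)>D\}\ll\lambda^2D^{-\sigma}.
\]
\end{lemma}

\begin{proof}
For every $e\ge1$ we have $\Prob\{e\mid n\}\le1/e+1/f$. An integer exceeding $D$ has either a prime factor exceeding $D$ or a divisor in $(D,D^2]$. The probability in question is therefore at most
\[
\frac{2z}D+2\sum_{e\mid L,\ e>D}\frac1e .
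\]
The first term is at most $2D^{-1/2}\le 2D^{-\sigma}$. By Rankin's trick and (\ref{primes}), the sum is at most
\[
D^{-\sigma}\prod_{p\le z}(1-p^{\sigma-1})^{-1}\ll D^{-\sigma}\exp\Big(\sum_{p\le z}p^{\sigma-1}\Big).
\]
Convexity gives $p^\sigma\le1+z^\sigma\log p/\log z$ for $p\le z$. Hence
\[
\sum_{p\le z}p^{\sigma-1}\le\log\log z+O(z^\sigma)=(1+o(1))\log\lambda ,
\]
and the result follows.
\end{proof}

A common divisor of $a_k$ and $b$ divides every later remainder. The next lemma shows that these persistent factors stay small. Write $\Gamma_k=\gcd(b,L_k)$.

\begin{lemma}\label{persist}
If $a\le A$ and $L_0\le\exp(2\ell^2)$, then $\Ex\log(\Gamma_K/\Gamma_0)\ll\lambda$.
\end{lemma}

\begin{proof}
Fix $p$ and put $v=v_p(L_0)$. Let $t_p$ be the first $k$ with $v_p(L_{k+1})>v$. The prime $p$ does not divide $\Gamma_K/\Gamma_0$ unless $t_p<K$, and in any case $v_p(\Gamma_K/\Gamma_0)\le(v_p(b)-v)_+$.

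The event $\{t_p=k\}$ belongs to $\F_k$. On this event $v_p(L_k)=v$, so
\[
\Prob\{p^{v+i}\text{ divides }b\mid\F_k\}\le p^{-i},\qquad i\ge1 .
\]
Thus $\Ex\,v_p(\Gamma_K/\Gamma_0)\le\Prob\{t_p<K\}/(p-1)$. Since $L_K\le L_0A^K\le\exp(4\ell^2)$, we can apply (\ref{primes}) to get
\[
\Ex\log\frac{\Gamma_K}{\Gamma_0}\le\Ex\sum_{p\mid L_K}\frac{\log p}{p-1}\le\sum_{p\le z}\frac{\log p}{p-1}\ll\lambda .\qedhere
\]
\end{proof}

Let $\nu=\min\{k:x_k<Y\}$. We now show that the remainders follow the stick-breaking process up to this time.

\begin{lemma}\label{track}
Suppose that
\[
\sqrt A\le a\le A,\qquad L_0\le\exp(2\ell^2),\qquad\gcd(a,L_0)\le\sqrt a,\qquad\Gamma_0\le Y^{1/20}.
\]
Then, with probability tending to one uniformly in these data,
\[
x_k/2\le a_k\le2x_k\qquad\text{for all }k\le\nu .
\]
\end{lemma}

\begin{proof}
The Poisson description of the $\log x_k$ gives, for every $s>0$,
\begin{equation}\label{campbell}
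\Ex\sum_{k<\nu}x_k^{-s}=a^{-s}+\int_{\log Y}^{\log a}e^{-st}\,dt\le(1+1/s)Y^{-s}.
\end{equation}
For $a_k\ge1$ put $g_k=\gcd(r_k,d_k)$ and $n_k=a_{k+1}/g_k$. Note that $g_k=\gcd(b,d_k)$ divides $\Gamma_k$. We claim that each of the following events has probability $1-o(1)$:
\begin{itemize}
\item[(a)] $\nu\le K$ and $\sum_{k<\nu}x_k^{-2/5}\le1/4$;
\item[(b)] $U_k\ge x_k^{-1/10}$ for all $k<\nu$;
\item[(c)] $\Gamma_K\le Y^{1/10}$;
\item[(d)] $\gcd(n_k,L_{k+1})\le x_k^{1/5}$ for all $k<\min(\nu,K)$ such that $a_k\ge1$ and $f_k\ge x_k^{1/2}$.
\end{itemize}

For (a), use (\ref{campbell}) and the fact that $\nu-1$ is Poisson with mean at most $\ell$. For (b), use (\ref{campbell}) and $\{k<\nu\}\in\F_k$. Event (c) is handled by Lemma \ref{persist}, Markov's inequality and (\ref{Y}).

For (d), condition on $\F_k$, which determines $x_k$, $f_k$ and $L_{k+1}$. By (\ref{step}),
\[
n_k=r_k/g_k+(d_k/g_k)j_k ,
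\]
and the two coefficients are coprime. Lemma \ref{gcdtail} applies with $D=x_k^{1/5}$, which exceeds $z^2$ by (\ref{Y}). By (\ref{campb...}ell}), the probability that (d) fails is
\[
\ll\lambda^2\,\Ex\sum_{k<\nu}x_k^{-\sigma/5}\le\lambda^2(1+5/\sigma)\lambda^{-4}\ll1/\lambda .
\]

Assume (a)--(d). We prove by induction on $k\le\nu$ that
\begin{equation}\label{ind}
\Big|\log\frac{a_k}{x_k}\Big|\le2\sum_{i<k}x_i^{-2/5}\qquad\text{and}\qquad f_k\ge x_k^{1/2}.
\end{equation}
For $k=0$ this follows from the hypotheses. Suppose it holds for some $k<\nu$. By (\ref{close}) and (b),
\[
\Big|\frac{a_{k+1}}{a_kU_k}-1\Big|\le\frac1{f_kU_k}\le x_k^{-2/5}\le\frac14 .
\]
This yields the first part of (\ref{ind}) for $k+1$. In particular, $a_{k+1}\ge x_{k+1}/2$ by (a). Next, (c), (d) and the inequalities $x_k\ge Y$ and $x_{k+1}\ge x_k^{9/10}$ give
\[
d_{k+1}\le g_k\gcd(n_k,L_{k+1})\le Y^{1/10}x_k^{1/5}\le x_k^{3/10}\le x_{k+1}^{1/3}.
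\]
Hence $f_{k+1}\ge x_{k+1}^{2/3}/2\ge x_{k+1}^{1/2}$, because $x_{k+1}\ge Y^{9/10}$ is large. This completes the induction. The lemma follows from (\ref{ind}) and (a).
\end{proof}

\section{Number of terms}

We can now identify the limit law. Denote by $\Phi$ the standard normal distribution function.

\begin{thm}\label{clt}
Fix $\varepsilon>0$, and let $b$ be uniform on an interval $I$ of consecutive integers. The following assertions hold for $P$, and equally for $E$.
\begin{enumerate}
\item[\rm(1)] Let $a\to\infty$ and $\log|I|\ge(\frac12+\varepsilon)\log^2a$. Then
\[
\frac{P(a,b)-\log a}{\sqrt{\log a}}
\]
converges in distribution to the standard normal law. More precisely, $P(a,b)$ can be coupled with a Poisson variable $\Pi$ of mean $\log a$ so that
\[
\Prob\{|P(a,b)-\Pi|>(\log a)^\delta\}\to0\qquad\text{for every }\delta>0 .
\]
\item[\rm(2)] Let $A\to\infty$ through the integers and $\log|I|\ge(1+\varepsilon)\log^2A$. Then
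\[
\sup_{t\in\mathbb R}\Big|\frac1A\#\big\{a\le A:P(a,b)\le\log A+t\sqrt{\log A}\big\}-\Phi(t)\Big|\to0
\]
in probability.
\end{enumerate}
Both assertions also hold for Haar-distributed $b$.
\end{thm}

\begin{proof}
Replacing $I$ by $-I$ turns $P$ into $E$, so we consider $P$ only. We first take $b$ Haar-distributed. Put $R=\max_{m\le2Y}P(m,b)$. By (\ref{subpoly}) and (\ref{Y}),
\begin{equation}\label{R}
\Ex R\le e^{o(\lambda)}=\ell^{o(1)}.
\end{equation}

Part (1). Apply Lemma \ref{track} with $A=a$ and $L_0=1$. With probability tending to one, $1\le a_\nu\le2Y$, and so
\begin{equation}\label{sandwich}
\nu\le P(a,b)\le\nu+R .
\end{equation}
The variable $\Pi=\#\{k\ge1:x_k\ge1\}$ is Poisson with mean $\log a$. The difference $\Pi-(\nu-1)$ is Poisson with mean $\log Y=\ell^{o(1)}$. Together with (\ref{R}) and (\ref{sandwich}), this proves the coupling statement and hence the normal limit.

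Part (2). Let $a,a'$ be uniform on $\{1,\ldots,A\}$, independent of each other and of $b$. The variables $\log(A/a)$ and $\log(A/a')$ are tight. Run the algorithm from $a$ for $K$ steps with $L_0=1$. Let $\mathcal H$ be generated by this run and by $a'$, and write $L=L_K\le\exp(2\ell^2)$. Given $\mathcal H$, the variable $b$ is uniform on a residue class modulo $L$.

With probability tending to one,
\[
\gcd(b,L)\le Y^{1/20},\qquad a'\ge\sqrt A,\qquad\gcd(a',L)\le A^{1/4}.
\]
The first inequality comes from Lemma \ref{persist}. The third comes from Lemma \ref{gcdtail} with $r=d=1$, $f=A$ and $D=A^{1/4}$. On this event Lemma \ref{track} applies, conditionally on $\mathcal H$, to the run from $a'$ with initial modulus $L$ and new auxiliary variables $V_k$.

As in part (1), we obtain a variable $\Pi'$ that is Poisson with mean $\log a'$ given $\mathcal H$, such that $(P(a',b)-\Pi')/\sqrt\ell\to0$ in probability. The bound (\ref{R}) is used here without conditioning.

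Fix $t$. For large $A$ we have $\ell+t\sqrt\ell\le K$, so the event $\{P(a,b)\le\ell+t\sqrt\ell\}$ belongs to $\mathcal H$. Its probability tends to $\Phi(t)$ by part (1). Therefore
\begin{equation}\label{pair}
\Prob\{P(a,b)\le\ell+t\sqrt\ell,\ P(a',b)\le\ell+t\sqrt\ell\}\to\Phi(t)^2 .
\end{equation}
Hence the proportion in (2) has mean tending to $\Phi(t)$ and variance tending to zero. Uniformity in $t$ follows from monotonicity and the continuity of $\Phi$.

It remains to pass to intervals. Let $W$ be the product of all the non-zero remainders in the run from $a$. On the event of Lemma \ref{track},
\[
\log W\le\sum_{k<\nu}\log x_k+\nu+R\log(2Y).
\]
The sum on the right has mean at most $\ell+\ell^2/2$ and variance at most $\ell^3/3$, for a given $a$. The other terms are $o(\ell^2)$ in probability. Thus
\begin{equation}\label{W}
\Prob\{\log W\le(1/2+\varepsilon/4)\ell^2\}\to1 .
\end{equation}

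The integers $b$ producing a given possible sequence of remainders form one residue class, with a modulus $L\le W$. Its Haar probability is $1/L$, and its proportion in $I$ is at least $(1-W/|I|)/L$. Under the hypothesis of (1), relation (\ref{W}) gives $W/|I|\to0$ in Haar probability. The total variation distance between the laws of the whole sequence under the two distributions of $b$ therefore tends to zero. This transfers both statements of (1).

For (2), apply the same argument to the pair of sequences from $a$ and $a'$. By (\ref{W}), the product of all their non-zero terms is at most $\exp\{(1+\varepsilon/2)\ell^2\}$ with probability tending to one. So (\ref{pair}) and its one-dimensional version remain valid for $b$ uniform on $I$, and the second moment argument applies again.
\end{proof}

\noindent{\bf Remark.} No arithmetic condition on $a$ is needed in part (1). The lower bound on $|I|$ is used only in the last step of the proof, where a run is specified by a congruence with modulus at most $\exp\{(\frac12+o(1))\log^2a\}$. For much shorter intervals this counting gives no information. The theorem asserts convergence in distribution, and convergence of moments is not claimed.

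\begin{example}
\rm Fix $\varepsilon\in(0,1)$ and take $I=\{1,\ldots,X\}$ and $A=\lfloor\exp\{(1-\varepsilon)\sqrt{\log X}\}\rfloor$. For all but $o(X)$ denominators $b\le X$, the lengths of the expansions of $1/b,\ldots,A/b$ are approximately normally distributed, and almost all of them equal $(1+o(1))\log A$. Some denominators must be excluded from Theorem \ref{clt}(2). If $b\equiv-1$ modulo $\lcm(1,\ldots,A)$, then each step subtracts one, so $P(a,b)=a$ for every $a\le A$.
\end{example}

\section{Longest expansions}

For fixed $k$, Lemma \ref{uniform} shows that the mean over $b\le X$ of the longest expansion with $a\le A\le X^{1/k}$ is $O(A^{1/(k+1)+\varepsilon})$. To reach all numerators we count slow stretches by their digits instead of their remainders.

\begin{thm}\label{longest}
For $X\ge2$,
\[
\frac1X\sum_{b\le X}\max_{1\le a\le b}P(a,b)\ll X^{1/6}\log X ,
\]
and the same bound holds for $E$. In particular, for every $\varepsilon>0$ and all $b$ outside a set of density zero, every fraction in $(0,1]$ with denominator $b$ has Pierce and Engel expansions of length at most $b^{1/6+\varepsilon}$.
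\end{thm}

\begin{proof}
Put $y_i=a_i/b$. In the Pierce case $q_i=\lfloor1/y_i\rfloor$ and $y_{i+1}=1-q_iy_i$. In the Engel case $q_i=\lceil1/y_i\rceil$ and $y_{i+1}=q_iy_i-1$.

Say that a fraction has \emph{type} $(Q,Z)$ if it lies in $J_Q=(1/(2Q),1/Q]$ and its reduced denominator lies in $(Z/2,Z]$. Here $Q$ and $Z$ are powers of two, and only types with $1\le Q\le Z<2X$ occur. We count the non-zero terms $y_i$ according to their types.

Case $Q\le Z^{1/6}$. These terms have digits $q_i\ll X^{1/6}$. Pierce digits are strictly increasing. Engel digits are non-decreasing, and while a digit $q\ge2$ is repeated, the number $1-(q-1)y_i\in[1/b,1]$ is multiplied by $q$ at each step. So each digit occurs at most $1+\log_2X$ times. Every expansion therefore has $O(X^{1/6}\log X)$ terms of these types.

Case $Q>Z^{1/6}$. Put $T=Z^{1/6}$, so that $Q\ge\max(2,T)$. Choose $k\in\{1,2,3,4\}$ with
\begin{equation}\label{choice}
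Z^{(5-k)/6}\le Q\le Z^{1/k+1/6}.
\end{equation}
This is possible because the four ranges of exponents, $[\frac23,\frac76]$, $[\frac12,\frac23]$, $[\frac13,\frac12]$ and $[\frac16,\frac5{12}]$, cover $[\frac16,1]$.

Call $y_0$ \emph{slow} if $y_0,\ldots,y_k\in J_Q$ and $y_i-y_{i+1}\le1/(QT)$ for all $i<k$. An expansion has fewer than $T/2$ larger decrements inside $J_Q$. Hence it has $O(T)$ terms in $J_Q$ that are not slow.

If $y_0$ is slow, then $1/y_{i+1}-1/y_i\le4Q/T$ for $i<k$. There are thus $O(Q^k/T^{k-1})$ possibilities for $(q_0,\ldots,q_{k-1})$. For each of them, $y_{k-1}-y_k$ is an affine function of $y_0$ whose slope has absolute value
\[
q_0\cdots q_{k-2}(q_{k-1}\pm1)\ge Q^k/2 .
\]
This confines $y_0$ to an interval of length at most $2/(Q^{k+1}T)$. Distinct reduced fractions with denominators at most $Z$ are at least $Z^{-2}$ apart. So the number of slow rationals of type $(Q,Z)$ is
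\[
\ll\frac{Q^k}{T^{k-1}}\Big(\frac{Z^2}{Q^{k+1}T}+1\Big)=\frac{Z^2}{QT^k}+\frac{Q^k}{T^{k-1}}\le2ZT ,
\]
where the last inequality follows from (\ref{choice}).

Each of these rationals has at most $2X/Z$ representations $a/b$ with $b\le X$. Hence, on average over $b\le X$, there are $O(T)$ slow fractions $a/b$ of type $(Q,Z)$. The terms of an expansion are distinct. It follows that the largest number of terms of this type in an expansion with denominator $b$ is $O(Z^{1/6})$ on average.

Summing over the $O(\log X)$ values of $Q$ and then over $Z$ gives the required bound. The last assertion follows from Markov's inequality on dyadic ranges of $b$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{CP}{\sc Chase, Z. and Pandey, M.} (2022). On the length of Pierce expansions. arXiv:2211.08374.

\bibitem{ERS}{\sc Erd\H{o}s, P., R\'enyi, A., and Sz\"usz, P.} (1958). On Engel's and Sylvester's series. {\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} {\bf 1}, 7--32.

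\bibitem{ES}{\sc Erd\H{o}s, P. and Shallit, J.O.} (1991). New bounds on the length of finite Pierce and Engel series. {\em S\'em. Th\'eor. Nombres Bordeaux} (2) {\bf 3}, 43--53.

\bibitem{GIM}{\sc Gnedin, A., Iksanov, A., and M\"ohle, M.} (2008). On asymptotics of exchangeable coalescents with multiple collisions. {\em J. Appl. Probab.} {\bf 45}, 1186--1195.

\bibitem{LS}{\sc Lagarias, J.C. and Sloane, N.J.A.} (2004). Approximate squaring. {\em Experiment. Math.} {\bf 13}, 113--128.

\bibitem{Pierce}{\sc Pierce, T.A.} (1929). On an algorithm and its use in approximating roots of algebraic equations. {\em Amer. Math. Monthly} {\bf 36}, 523--525.

\bibitem{Shallit}{\sc Shallit, J.O.} (1986). Metric theory of Pierce expansions. {\em Fibonacci Quart.} {\bf 24}, 22--40.

\bibitem{Ten}{\sc Tenenbaum, G.} (2015). {\it Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc.

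\bibitem{Terras}{\sc Terras, R.} (1976). A stopping time problem on the positive integers. {\em Acta Arith.} {\bf 30}, 241--252.

\end{thebibliography}
\end{document}
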